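# Counting steps: a short proof of the functional interpretation of Zorn's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Powell solved the functional interpretation of an axiomatic form of Zorn's lemma using a new scheme, *controlled recursion*. The control was introduced because his realizer returns a list of higher-type objects, and uncontrolled recursion at such types can be inconsistent. We observe that only the *length* of the list has to be computed by recursion. This gives a realizer with no control functional and no auxiliary axiom. It also gives Powell's own functionals for the lexicographic order without his theory of truncations and without Zorn's lemma. We prove his general correctness theorem, his lexicographic theorem and his general totality theorem in full.

## 1. The theorem

As in [10], $\mathrm{HA}^\omega$ is extensional Heyting arithmetic in all finite types, with booleans, products and lists. Its terms are those of System T, and $0_\tau$ is the zero of type $\tau$. We write $P_\tau$ for the domain of partial continuous functionals of type $\tau$, $T_\tau$ for its total elements, and $\mathcal C^\omega$ for the extensional collapse of the total elements.

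We use only the basic properties of these models ([5], [10, §2.3]). Closed terms of System T denote total elements, and $\mathcal C^\omega\models\mathrm{HA}^\omega$. A recursion equation given by a term has a least solution in the partial model. If that solution is total, its class solves the equation in $\mathcal C^\omega$.

### The problem

Fix closed terms giving an approximation $[x]_d$, an extension $x\oplus a:\sigma$ and a boolean test $x\prec a$. Here $x:\sigma$, $d:\delta$, $a:\rho$, and the types are arbitrary. For quantifier-free $Q$, Powell's form of Zorn's lemma is
$$\exists x\,\forall d\,Q([x]_d)\ \to\ \exists y\,\Big(\forall d\,Q([y]_d)\wedge\forall a\,\big(y\prec a\to\exists d\,\neg Q([y\oplus a]_d)\big)\Big).$$

The functional interpretation of its negative translation is the following problem. Given $x:\sigma$, $F:\sigma\to(\rho\to\delta)\to\delta$ and $G:\sigma\to(\rho\to\delta)\to\rho$, find $r,s,t$ such that
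$$Q([x]_r)\ \to\ Q([s]_{Fst})\wedge C(s,t),\tag{D}$$
where $C$ is the decidable formula
$$C(y,h)\ :\equiv\ \big(y\prec Gyh\ \to\ \neg Q([y\oplus Gyh]_{h(Gyh)})\big).$$
All constructions below are uniform in $F$, $G$ and any parameters of $Q$.

### Powell's functionals

For $K:\sigma\to\tau$ and $p:\rho\to\tau$, put
$$K^y(a):=\begin{cases}K(y\oplus a)&\text{if }y\prec a\\0_\tau&\text{otherwise,}\end{cases}\qquad\quad p|_y(a):=\begin{cases}p(a)&\text{if }y\prec a\\0_\tau&\text{otherwise.}\end{cases}$$

A *control* is a closed term $e$ such that $eFxp:\sigma$ for $p:\rho\to\delta$. For each control, Powell introduces constants $\Omega_e$ and $\Gamma_e$. We write $\Omega:\sigma\to\delta$ for $\Omega_eF$ and $\Gamma:\sigma\to\sigma^*$ for $\Gamma_eFG$. Abbreviate
$$\bar x:=eFx\,\Omega^x,\qquad a_x:=G\,\bar x\,\Omega^{\bar x},\qquad x':=\bar x\oplus a_x,$$
and say that $x$ *stops* if $C(\bar x,\Omega^{\bar x})$. The two defining equations and the "relevant part" axiom are
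$$\Omega x=F\,\bar x\,\Omega^{\bar x},\tag{$\Omega$}$$
$$\Gamma x=\bar x::\begin{cases}\langle\rangle&\text{if $x$ stops}\\ \Gamma x'&\text{otherwise,}\end{cases}\tag{$\Gamma$}$$
$$[x]_{\Omega x}=[\bar x]_{\Omega x}.\tag{RP}$$

### The lexicographic case

Let $\lhd$ be a decidable relation on a type $\theta$ for which induction is provable in $\mathrm{HA}^\omega$. As in [10, §6], assume that $0_\theta$ is $\lhd$-minimal. Take $\sigma=\mathsf N\to\theta$, $\delta=\mathsf N$ and $\rho=\mathsf N\times\sigma$, with:

- $[x]_n=\langle x(0),\dots,x(n-1)\rangle$;
- $x\oplus(n,z)$ equal to $x$ below $n$ and to $z$ from $n$ on;
- $x\prec(n,z)$ if and only if $z(n)\lhd x(n)$.

Let $\mathrm{cut}_i\,x$ equal $x$ below $i$ and $0_\theta$ from $i$ on. Powell's control, based on Spector's stopping condition [11], is
$$(e_{\rm lex}Fxp)(k):=\begin{cases}0_\theta&\text{if }\varphi(\mathrm{cut}_i\,x)<i\text{ for some }i\le k\\x(k)&\text{otherwise,}\end{cases}\qquad\text{where }\varphi:=\lambda y.\,Fy(p|_y).$$

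### Statement

Numbers refer to the arXiv version of [10].

**Theorem 1 (Powell).**

**(A) Correctness** (Theorem 5.6). *For every control $e$, the theory $\mathrm{HA}^\omega+(\Omega)+(\Gamma)+(\mathrm{RP})$ proves (D) for*
$$r=\Omega x,\qquad s=\text{the last entry of }\Gamma x,\qquad t=\Omega^s.$$

**(B) The lexicographic model** (with (A), this is Theorem 6.8). *In the lexicographic case with $e=e_{\rm lex}$, this theory has $\mathcal C^\omega$ as a model.*

**(C) General totality** (Theorems 5.7 and 5.8). *Let $F,G$ be total, and let $\Omega,\Gamma$ solve $(\Omega),(\Gamma)$ in the partial model. Suppose that a strict partial order $<$ on $T_\sigma$ and a set $L\subseteq T_\sigma$ satisfy the following.*

- *(C1) If $x,a$ are total and $x\prec a$, then $x<x\oplus a$.*
- *(C2) Every nonempty chain $\gamma$ has an upper bound $u\in L$ such that, for each total $d$, some $x\in\gamma$ has $[x]_d=[u]_d$.*
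- *(C3) If $x,\bar x,y$ are total and $\bar x<y$, then $x<y$.*
- *(C4) If $u\in L$ and $\bar u,\Omega u$ are total, there is a total $d$ such that $\bar x=\bar u$ for all total $x$ with $[x]_d=[u]_d$.*

*Then $\Omega$ and $\Gamma$ are total.*

In Powell's terminology, (C1) is compatibility, (C2) is chain boundedness, and (C3) and (C4) define a *truncation*.

## 2. Earlier work and what is new

*Simple recursion* with output type $\tau$ is the scheme
$$\Phi_\tau f\,x=f\,x\,(\Phi_\tau f)^x,\qquad f:\sigma\to(\rho\to\tau)\to\tau.$$
In the lexicographic case, $\Phi_{\mathsf N}$ is Berger's open recursion, which he proved total and used for modified realizability [3]. At function types $\tau$ the scheme can be inconsistent [10, §4.2].

Since $\Gamma$ returns a list of functions, Powell regarded a controlled scheme as essential for the functional interpretation; see [9, §7.3] and the remark after [10, Theorem 5.8]. His proof of Theorem 1 is the simplest I know of. It establishes totality of controlled recursion and encodes $\Omega$ and $\Gamma$ as instances, obtaining (C). It then deduces (B) by verifying (C1)–(C4) for partial functionals.

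There is also an indirect way to interpret the lexicographic principle. One derives it from dependent choice and uses Spector's bar recursion [6, 11], which is definable from open recursion through [4] and [8]. This takes several substantial reductions and does not give Theorem 1. The reading of such realizers as loops appears in [9], and [1] develops a while rule for well-founded relations.

The new observation is that $\Gamma x$ is primitive recursive in $\Omega$ and one number, the running time of a loop. That number can be defined by simple recursion of output type $\mathsf N$. The device recalls the Howard–Kreisel use of a bar-recursive counter to bound a search [6].

Call a control $e$ *restrictive* if, whenever $y=eFxp$,
$$y\prec a\ \to\ x\prec a\ \wedge\ y\oplus a=x\oplus a.\tag{R}$$

**Theorem 2 (new).** *For every restrictive control, solutions of $(\Omega)$ and $(\Gamma)$ are definable in System T from $\Phi_\delta$ and $\Phi_{\mathsf N}$, provably in $\mathrm{HA}^\omega+\Phi_\delta+\Phi_{\mathsf N}+(\mathrm R)$. Moreover, for arbitrary $[\cdot]$, $\oplus$ and $\prec$, problem (D) is solved in $\mathrm{HA}^\omega+\Phi_\delta+\Phi_{\mathsf N}$ with no further axiom.*

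Powell asks whether simple recursion can define controlled recursion under suitable conditions [10, §7, Question 2]. Theorem 2 answers this positively for the two functionals of his interpretation.

We will see that $e_{\rm lex}$ is restrictive, so (B) no longer depends on (C). Its proof then needs none of the following:

- Zorn's lemma and the totality theory of controlled recursion (Theorems 4.9, 5.7 and 5.8 of [10]);
- upper bounds for arbitrary lexicographic chains (Lemma 6.2);
- truncations, and the analysis of Spector's search on partial arguments (Lemmas 6.4 and 6.5).

They are replaced by two explicit definitions and one minimal bad sequence, all given below. This is the main simplification.

The changes to (A) and (C) are smaller. In (A), induction serves only to describe a list, and (D) is read off from the last two tests of the loop. In (C), we keep the maximality method of Berger [2] and Powell but treat $\Omega$ and $\Gamma$ together, so no encoding is needed.

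## 3. The loop, and proof of (A)

Work in $\mathrm{HA}^\omega$. Define the iterates $x_0:=x$ and $x_{i+1}:=(x_i)'$. They are primitive recursive in $\Omega$, and $(x')_i=x_{i+1}$.

**Lemma 3.**

(i) *If $(\Gamma)$ holds, then there is a first $n$ such that $x_n$ stops, and $\Gamma x=\langle\overline{x_0},\dots,\overline{x_n}\rangle$.*

(ii) *Suppose that $\ell:\sigma\to\mathsf N$ satisfies*
$$\ell x=\begin{cases}0&\text{if $x$ stops}\\1+\ell x'&\text{otherwise.}\end{cases}\tag{$\ell$}$$
*Then $\Gamma x:=\langle\overline{x_0},\dots,\overline{x_{\ell x}}\rangle$ satisfies $(\Gamma)$.*

*Proof.* (i) Use induction on the length of $\Gamma x$, for all $x$ at once. If $x$ stops, take $n=0$. Otherwise apply the induction hypothesis to the shorter list $\Gamma x'$.

(ii) If $x$ stops, the list is $\langle\bar x\rangle$. Otherwise it is $\bar x$ followed by $\langle\overline{x_1},\dots,\overline{x_{1+\ell x'}}\rangle=\Gamma x'$. ∎

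Unfolding the definitions of $C$ and $\Omega^{\bar x}$, and using decidability, we have:
$$\text{if $x$ does not stop, then }\ \bar x\prec a_x\ \text{ and }\ Q([x']_{\Omega x'}).\tag{1}$$

**Proof of (A).** Assume $Q([x]_{\Omega x})$. Let $z=x_n$ be the first iterate that stops. By Lemma 3(i), $s=\bar z$ and $t=\Omega^{\bar z}$, so $C(s,t)$ holds. We also have $Q([z]_{\Omega z})$: this is the assumption if $n=0$, and it is (1) at $x_{n-1}$ otherwise. Finally, (RP) and $(\Omega)$ give
$$[z]_{\Omega z}=[\bar z]_{\Omega z}=[s]_{Fst}.$$
Hence $Q([s]_{Fst})$. ∎

## 4. Proof of Theorem 2

Define
$$\Omega:=\Phi_\delta f,\qquad\text{where }\ fxp:=Fy(p|_y)\ \text{ with }\ y:=eFxp.$$
By (R), $\Omega^x|_{\bar x}=\Omega^{\bar x}$: both sides send $a$ to $\Omega(x\oplus a)$ if $\bar x\prec a$, and to $0$ otherwise. Hence
$$\Omega x=F\,\bar x\,(\Omega^x|_{\bar x})=F\,\bar x\,\Omega^{\bar x},\tag{2}$$
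which is $(\Omega)$.

With $\Omega$ now available, define
$$\ell:=\Phi_{\mathsf N}\,g,\qquad\text{where }\ gxq:=\begin{cases}0&\text{if $x$ stops}\\1+q(a_x)&\text{otherwise.}\end{cases}$$
If $x$ does not stop, (1) and (R) give $x\prec a_x$ and $x\oplus a_x=x'$, so $\ell^x(a_x)=\ell x'$. Thus $(\ell)$ holds, and Lemma 3(ii) supplies $\Gamma$.

For the last assertion, take the identity control $eFxp:=x$. Both (R) and (RP) then hold trivially, so (A) applies. ∎

Written out, the realizer without a control is
$$\Omega x=Fx\,\Omega^x,\qquad x'=x\oplus Gx\,\Omega^x,\qquad \ell x=\begin{cases}0&\text{if }C(x,\Omega^x)\\1+\ell x'&\text{otherwise,}\end{cases}$$
$$r=\Omega x,\qquad s=x_{\ell x},\qquad t=\Omega^s.$$

## 5. Proof of (B)

Let $\sigma=\mathsf N\to\theta$. We need the usual continuity property.

> **(Cont)** Let $K\in P_{\sigma\to\mathsf N}$ and $u\in P_\sigma$, with $u(\bot)=\bot$ and $Ku\ne\bot$. Then there is $n$ such that $Kx=Ku$ whenever $x$ agrees with $u$ below $n$.

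Indeed, let $u_n$ equal $u$ below $n$ and $\bot$ elsewhere. Then $u=\bigsqcup_n u_n$, so $Ku_n=Ku$ for some $n$, and $u_n\sqsubseteq x$ for each such $x$. Every sequence in $\mathcal C^\omega$ has a representative with $u(\bot)=\bot$, so the same conclusion holds in $\mathcal C^\omega$.

The next lemma is Berger's totality theorem [3]. We prove it by Nash-Williams' minimal bad sequence argument [7].

**Lemma 4.** *Let $\lhd$ be well-founded on $T_\theta$. Suppose that for all total $x,a$ with $x\prec a$ there is $n$ such that $x\oplus a$ agrees with $x$ below $n$ and $(x\oplus a)(n)\lhd x(n)$. Then $\Phi_{\mathsf N}$ is total.*

*Proof.* Let $f$ be total and $K:=\Phi_{\mathsf N}f$. Call a total $x$ *bad* if $Kx=\bot$, and suppose that one exists. Successively choose $u(n)$ to be $\lhd$-minimal such that $u(0),\dots,u(n)$ begins a bad sequence, and put $u(\bot)=\bot$.

If $a$ is total and $u\prec a$, then $u\oplus a$ is not bad, by minimality. So $K^u$ is total, and $Ku=fuK^u\ne\bot$. By (Cont), some initial segment of $u$ begins no bad sequence. This contradicts the choice of $u$. ∎

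**Proof of (B).** The relation $\lhd$ is well-founded on $T_\theta$. An infinite descending sequence would define an element $w$ of $\mathcal C^\omega$. Then $\lhd$-induction on $v$ would give $\forall v\,\forall n\,\neg(w(n)\lhd v)$, contradicting $w(1)\lhd w(0)$.

By Lemma 4, $\Phi_{\mathsf N}$ therefore exists in $\mathcal C^\omega$. Since $\delta=\mathsf N$, it is the only recursor needed. From now on we work in $\mathcal C^\omega$, where everything is total.

*The control is restrictive.* Let $y=e_{\rm lex}Fxp$ and $z(n)\lhd y(n)$. As $0_\theta$ is minimal, the first clause in the definition of $e_{\rm lex}$ does not apply at $n$. Hence it applies at no $k\le n$. So $y(k)=x(k)$ for all $k\le n$, which gives (R) for $a=(n,z)$. Theorem 2 now supplies $\Omega$ and $\Gamma$.

*(RP) holds.* Fix $x$ and put $\varphi:=\lambda y.\,Fy(\Omega^x|_y)$. By (Cont), $\varphi(\mathrm{cut}_i\,x)$ is eventually constant in $i$. So there is a least $m$ with $\varphi(\mathrm{cut}_m\,x)<m$, and then $\bar x=\mathrm{cut}_m\,x$. By (2), $\Omega x=\varphi(\bar x)<m$. Hence $x$ and $\bar x$ agree below $\Omega x$. ∎

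These $\Omega$ and $\Gamma$ are System T terms in $\Phi_{\mathsf N}$, so they are given by total PCF programs.

**Remark.** Lemma 4 alone shows that the uncontrolled realizer of §4 exists in $\mathcal C^\omega$ in the lexicographic case, even if $0_\theta$ is not minimal. It also covers Powell's maximal ideal example [10, Example 3.3]. There $\delta=\mathsf N$, sequences are characteristic functions, $x\oplus(n,z)=x\cup z$, and $x\prec(n,z)$ means $n\in z\setminus x$. Order the booleans by $1\lhd0$ and consider the first place where $x\cup z$ differs from $x$.

## 6. Proof of (C)

Call $x\in T_\sigma$ *good* if $\bar x$, $\Omega x$ and $\Gamma x$ are total, and *bad* otherwise. Suppose that a bad element exists. By Hausdorff's maximal principle, there is a maximal chain $\gamma$ of bad elements, and it is nonempty. Let $u$ be its upper bound from (C2). Every $y>u$ is good, since otherwise it would extend $\gamma$.

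By (C1), $\Omega^u$ is therefore total, and so is $\bar u$. If $a$ is total and $\bar u\prec a$, then (C1) and (C3) give $u<\bar u\oplus a$, so $\bar u\oplus a$ is good. Hence $\Omega^{\bar u}$ is total, and so are $\Omega u$, $a_u$ and the test whether $u$ stops. If $u$ does not stop, then $\bar u\prec a_u$, so $u'$ is good. In either case $\Gamma u$ is total. Thus $u$ is good.

By (C4) and (C2), some $x\in\gamma$ has $\bar x=\bar u$. The right-hand sides of $(\Omega)$ and $(\Gamma)$ depend on $x$ only through $\bar x$. So $x$ is good, a contradiction. ∎

With the references to $\Gamma$ deleted, this argument works unchanged when $F$ has any output type and $eF$ is replaced by any total functional. That is Powell's totality theorem for general controlled recursion [10, Theorem 4.9].
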